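\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}[section]
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Pure Singularity Property with an Exponential Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By \'Swi\c{a}tek's pure singularity property, the factors of a high iterate of a critical circle map which act outside a neighborhood of the critical point may be replaced by affine maps. His error bound is exponentially small in the square root of the number of scales separating the neighborhood from the intervals being iterated. We remove the square root, and show that nothing faster than an exponential is possible. The result holds for any number of critical points of any real orders and for every rotation number. The base of the exponential depends only on the orders.

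We also bound the error by a power of the largest relative length of a replaced interval. Analytic examples show that neither this power nor the base can be chosen independently of the number of critical points.
\end{abstract}

\section{Introduction}
\subsection{Earlier results and present techniques}
Most factors in a high iterate of a critical circle map act far from the critical points. Two simplifications of these factors have been studied.

\subparagraph{Linear-fractional replacement.}
De Faria and de Melo \cite[Theorem A.6]{dFdM} replace them by linear-fractional maps, and show that renormalizations approach the Epstein class exponentially fast. The errors of single steps have a small sum, so no cancellation is needed. On the other hand, the new factors retain the nonlinearity of the old ones.

\subparagraph{Affine replacement.}
\'Swi\c{a}tek \cite{Sw} showed that this nonlinearity can be discarded too. Take a $C^3$ map with one critical point, a chain of disjoint intervals of order $\kappa$, and a symmetric neighborhood $U$ of the critical point of order $\lambda$. Replace the map by an affine one on each interval not contained in $U$. By the Main Theorem of \cite{Sw}, the composition changes by at most
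\[K_1K_2^{\sqrt{\kappa-\lambda}}\;,\qquad K_2<1\;.\]
Here the errors of single steps do not have a small sum, and the point is that they cancel. The estimate is used with the same rate in \cite{GS}.

\paragraph{The questions.}
Is the square root needed? A similar rate appears for maps with breaks in the work of Cunha and Smania \cite{CS1}, who expect it not to be optimal \cite[Remark 1.1]{CS2}. For diffeomorphisms an exponential rate is due to Khanin and Teplinsky \cite{KT}. For critical maps we know of no improvement on \cite{Sw}. The nearest later result is the improved Denjoy--Koksma inequality of de Faria, Guarino and Nussenzveig \cite{dFGN}, which allows several critical points but gives no rate. Exponential convergence of renormalization \cite{GMM} compares two maps with each other, and is a different statement.

One may also ask for a bound which does not mention the continued fraction. For a $C^3$ diffeomorphism, Yoccoz \cite{Yo} bounds the distortion along a tower of a dynamical partition by the square root of the mesh. Does anything of this kind survive in the presence of critical points?

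\paragraph{The answers.}
Three results are stated in Section 4. The Main Theorem gives the bound $K\tau^{\kappa-\lambda}$ for multicritical maps, with one additional term if the smoothness is low. The Geometric Theorem gives the bound $K\epsilon^\gamma$, where $\epsilon$ is the largest length of a replaced interval relative to its distance from the critical set. The Optimality Theorem shows that the rate is no better than exponential, that our condition on $U$ is necessary, and that there is no absolute exponent such as Yoccoz's $1/2$.

The Poincar\'e model, the reduction to sums of nonlinearities, and the study of conditional densities of a chain all come from \cite{Sw}. Martingales of dynamical partitions were used for diffeomorphisms by Katznelson and Ornstein \cite{KO}. Our main new step is an inequality which bounds the discrepancy of a chain at one scale by the energy of its martingale at finer scales. Sections 2 and 3 contain two tools which involve no dynamics.

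\subsection{The Poincar\'e model}
For an increasing map $g$ we write $g[x,y]=(g(y)-g(x))/(y-x)$. Its nonlinearity is $\NN g=g''/g'$, and its Schwarzian derivative is $Sg=(\NN g)'-\frac12(\NN g)^2$. We use the cross-ratio
\[Cr(a,b,c,d)=\frac{(b-a)(d-c)}{(c-a)(d-b)}\;.\]
The map $\PP_J(x)=\log\frac{x-a}{b-x}$ identifies $J=(a,b)$ with the line. The {\bf Poincar\'e model} of $g$ on $J$ is $\PP(g)=\PP_{g(J)}\circ g\circ\PP_J^{-1}$. Passing to models respects composition and turns affine maps into the identity. If $y=\PP_J(x)$, then
\begin{equation}\label{model}
\PP(g)(y)-y=\log\frac{g[a,x]}{g[x,b]}\;,\qquad
\PP(g)'(y)=\frac{g'(x)\,g[a,b]}{g[a,x]\,g[x,b]}\;.
\end{equation}

\section{Bounded Variation Lemma}
\subsection{The formulation}
An increasing diffeomorphism $g$ between bounded open intervals has {\bf defect} at most $\nu$ if $\log g'=v+w$, where $v$ is smooth and concave, and $w$ is absolutely continuous with variation at most $\nu$.

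\paragraph{Bounded Variation Lemma.}
{\em Let $g$ be a composition of maps whose defects $\nu_i$ have sum at most $\nu$. Then $g$ multiplies $Cr$ by at most $e^{2\nu}$, and
\[\Var g'\le K(\nu)\sup g'\;,\]
where $K(\nu)$ depends only on $\nu$.}

\subparagraph{A comment.}
The first claim is standard. The second, unlike the Koebe principle, needs no space around the interval, and $g'$ may vanish at the endpoints.

\subsection{Proof of the Bounded Variation Lemma}
Write each factor as $h\circ\sigma$ with $\sigma'=e^v$. Then $\Var\log h'\le\nu_i$. Since $S\sigma\le0$, the map $\sigma$ does not increase $Cr$. The map $h$ multiplies it by $h[a,b]h[c,d]/(h[a,c]h[b,d])\le e^{2\nu_i}$.

For any map $g$ with domain $(a,d)$ put
\[Q_g(x)=\frac{d}{dx}\log\frac{g'(x)}{g[a,x]^2}
=\NN g(x)-\frac{2g'(x)}{g(x)-g(a)}+\frac2{x-a}\;.\]
This is a cocycle: $Q_{h\circ\sigma}=Q_\sigma+\sigma'\cdot Q_h\circ\sigma$.

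We claim that $Q_\sigma\le0$. Let $n=\NN\sigma(x)$ and $s=x-a$. Concavity gives $\sigma'(y)\le\sigma'(x)e^{n(y-x)}$. Integrating over $(a,x)$ we get
\[\frac{2\sigma'(x)}{\sigma(x)-\sigma(a)}\ge\frac{2n}{1-e^{-ns}}
=n+n\coth\frac{ns}2\ge n+\frac2s\;,\]
with the obvious meaning if $n=0$. Next, $h[a,x]=\int_0^1h'(a+t(x-a))\,dt$ has variation at most $\Var h'\le\nu_i\sup h'$, and is at least $e^{-\nu_i}\sup h'$. Hence $\int|Q_h|\le3\nu_ie^{\nu_i}$. For the whole composition we obtain $\int Q_g^+\le3\nu e^\nu$.

Let $g(x_0)$ be the midpoint of the image of $g$. Since $\NN g\le Q_g+2g'/(g-g(a))$,
\[\int_{x_0}^d(g'')^+\le(3\nu e^\nu+2\log2)\sup g'\;.\]
The variation of $g'$ on $(x_0,d)$ is at most twice this integral plus $\sup g'$. Reflection gives the same bound on $(a,x_0)$.

\section{Cancellation in both directions}
We need a version of the Cancellation Lemma of \cite{Sw} which allows expanding factors and has a converse.

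Let $\Phi_0,\dots,\Phi_{m-1}$ be maps of the line, each labelled {\em kept} or {\em replaced}. If $\Phi_i$ is kept, assume that its difference quotients are within $r_i$ of $1$, and put $\Psi_i=\Phi_i$. If it is replaced, assume that $|\Phi_i-\id-t_i|\le r_i$ for a constant $t_i$, and put $\Psi_i=\id$. Define
\[E^*=\max_{j\le m}\|\Phi_{j-1}\circ\dots\circ\Phi_0-\Psi_{j-1}\circ\dots\circ\Psi_0\|_{C^0}\;,\]
\[\Delta=\max_{j\le m}\Big|\sum_{i<j,\ \rm replaced}t_i\Big|\;,\qquad
L=\sum_{\rm kept}r_i\;,\qquad R=\sum_{\rm replaced}r_i\;.\]

\paragraph{Cancellation Lemma.}
{\em We have $E^*\le e^L(\Delta+R)$ and $\Delta\le(1+L)E^*+R$.}

\medskip
\begin{proof}
Fix a point, and let $e_j$ be the difference of its images under the two compositions of length $j$. At a kept step $|e_{i+1}-e_i|\le r_i|e_i|$. At a replaced step $|e_{i+1}-e_i-t_i|\le r_i$. Therefore
\[\Big|e_j-\sum_{i<j,\ \rm replaced}t_i\Big|\le R+\sum_{i<j,\ \rm kept}r_i|e_i|\;.\]
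This gives the second claim directly, and the first by Gronwall's inequality.
\end{proof}

\section{Pure Singularity Property}
\subsection{Assumptions and results}
\paragraph{The maps.}
Let $f$ be an orientation-preserving $C^1$ homeomorphism of $\T=\mathbb R/\mathbb Z$ whose lift $F$ satisfies
\[\log F'(x)=\sum_{c\in\CC}(\beta_c-1)\log|\sin\pi(x-c)|+u(x)\;.\]
Here $\CC$ is a set of $N\ge1$ critical points, the {\bf orders} $\beta_c>1$ are real, and $u$ is periodic and absolutely continuous. Smoothness is measured by
\[\omega(t)=\sup_{|s|\le t}\int_0^1|u'(x+s)-u'(x)|\,dx\;,\]
which tends to $0$ with $t$. The usual $C^3$ multicritical maps equal $f(c)+\psi|\psi|^{\beta_c-1}$ near $c$, with $\psi$ a $C^3$ diffeomorphism. For them $u\in C^2$ and $\omega(t)=O(t)$. With $C^{2+\alpha}$ in place of $C^3$ we get $\omega(t)=O(t^\alpha)$.

A {\bf universal} constant depends only on the list of orders. A {\bf uniform} constant may also depend on a majorant of $\omega$ which tends to $0$ at $0$. Neither depends on the rotation number.

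\paragraph{Levels.}
Let $\rho\in(0,1)$ be the rotation number of $F$, and $p_n/q_n$ its convergents, with $p_{-1}=q_0=1$ and $q_{-1}=p_0=0$. If $\rho$ is rational, we use the expansion whose last coefficient exceeds $1$. A {\bf level} is an integer $n\ge-1$ for which $q_{n+1}$ is defined. Put $H_n=F^{q_n}-p_n$, and let $G_n$ be the one of $H_n^{\pm1}$ which moves points to the right. Define
\[I_n(x)=[x,G_nx]\;,\qquad l_n(x)=|I_n(x)|\;,\qquad \Omega_n(c)=(G_n^{-1}c,G_nc)\;.\]
We identify arcs with their lifts when no confusion can arise.

\paragraph{Chains and neighborhoods.}
A {\bf chain} consists of disjoint open arcs $J_i=f^i(J_0)$, $0\le i<m$. They may contain critical points. The chain has {\bf order} $\kappa$ if $J_0\subset I_\kappa(x)$ for some $x$, and $m\le q_{\kappa+1}$. For irrational $\rho$ every chain has an order, namely the largest $\kappa$ for which $J_0$ fits in some $I_\kappa(x)$. Indeed, $J_0$ then meets $G_{\kappa+1}J_0$, and disjointness forces $m\le q_{\kappa+1}$.

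A {\bf neighborhood} $U$ is an open set containing $\CC$ whose components are arcs, each containing a critical point. It has {\bf depth} $\lambda$ if it contains all arcs $\Omega_\lambda(c)$. It is {\bf balanced} if $\int_{\T\setminus U}\NN f=0$. It is {\bf symmetric} if each of its arcs is a component of some set $\{f'<h\}$. If $f'$ has equal values at the two ends of each arc, then $U$ is balanced. In particular, symmetric neighborhoods are balanced.

We keep $f$ on $J_i$ if $J_i\subset U$. Otherwise we replace it by the increasing affine map with the same image. Let $\phi$ be the resulting composition. The {\bf error} of the chain is
\[E=\|\PP(f^m|J_0)-\PP(\phi)\|_{C^0}\;.\]

\paragraph{Main Theorem.}
{\em There are a universal $\tau<1$ and a uniform $K$ with the following property. If $U$ is balanced and has depth $\lambda$, then every chain of order $\kappa\ge\lambda+2$ satisfies
\[E\le K\big(\tau^{\kappa-\lambda}+\omega(\tau^\kappa)\big)\;.\]
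In particular, if $\omega(t)\le Mt$, as for $C^3$ maps, then $E\le K(M)\,\tau^{\kappa-\lambda}$.}

\subparagraph{A comment.}
In the setting of \cite{Sw}, our $\kappa$ and $\lambda$ agree with the orders of fineness used there up to a bounded shift. For $C^{2+\alpha}$ maps the rate is still exponential. For fixed $U$, the error tends to $0$ for every map in our class.

\paragraph{Geometric Theorem.}
{\em There is a universal $\gamma>0$ with the following property. Let $u\in C^2$ and let $\rho$ be irrational. Then there is $K_f$ such that, for every symmetric $U$ and every chain,
\[E\le K_f\,\epsilon^\gamma\quad\text{whenever}\quad
\epsilon:=\max_{J_i\not\subset U}\frac{|J_i|}{\dist(J_i,\CC)}\le1\;.\]}

\paragraph{Optimality Theorem.}
{\em In (a) and (b), let $\rho$ be irrational.
\begin{itemize}
\item[(a)] Let $u\in C^1$. If $U$ is symmetric and small enough, and $\lambda$ is its least depth, then for every $\kappa\ge\lambda+2$ some chain of order $\kappa$ has $E\ge K_f^{-1}\tau_0^{\kappa-\lambda}$. Here $\tau_0>0$ is universal.
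\item[(b)] If $U$ is not balanced, the supremum of $E$ over chains of order $\kappa$ does not tend to $0$.
\item[(c)] For every large odd $N$ there is a real-analytic map, with $N$ cubic critical points and a quadratic irrational rotation number, for which the two preceding theorems can hold only with
\[1-\tau\le C\,\frac{\log N}N\;,\qquad\gamma\le C\,\frac{\log N}N\;.\]
Here $C$ is absolute, and the factors $K$ and $K_f$ may depend on the map.
\end{itemize}}

\subsection{Plan of the proof}
The Cancellation Lemma reduces the problem to the integral of $\chi\,\NN f$ over $\T\setminus U$, where $\chi$ is the characteristic function of a chain. This function is invariant except on two short intervals. Therefore, if it is unevenly distributed at some scale, it must be uneven at somewhat finer scales {\em inside every interval}. This forces the variance of its conditional densities to grow geometrically. As the variance is bounded at the scale of the chain, it is exponentially small at coarser scales.

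\section{Proof of the Main Theorem}
We write $A\lesssim B$ if $A\le KB$ with a uniform $K$, and $A\asymp B$ if also $B\lesssim A$. The word ``bounded'' is used in the same sense. Let $\mu_n=\max l_n$. Since $\omega(st)\le(s+1)\omega(t)$, an estimate involving only levels $\ge n$ will use $\omega$ only through a bound on $\omega(\mu_n)$.

\subsection{Bounded geometry}
\paragraph{Combinatorics.}
The maps $F^i-b$, with $i,b\in\mathbb Z$, commute. If one has a larger translation number $i\rho-b$ than another, it is larger at every point. The translation numbers $\rho_n$ of $G_n$ strictly decrease, and $2\rho_{n+2}<\rho_n$. Let $\Gamma_n$ be the set of maps $F^i-b$ with $0\le i<2q_{n+1}$.

\begin{fact}\label{comb}
(a) The intervals $g(I_n(x))$, $g\in\Gamma_n$, cover the line, and the points $g(x)$ visit every $I_n(y)$.

(b) At most $4s+2$ of the intervals $g[x,G_n^sx]$, $g\in\Gamma_n$, meet $[y,G_n^sy]$.
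\end{fact}
Indeed, by the three distance theorem, the gaps between the numbers $i\rho-b$ with $0\le i<q_{n+1}$ lie in $[\rho_n,2\rho_n)$. The lower bound gives (b). The upper bound gives both claims of (a) for intervals $[z,G_n^2z]$ and $i<q_{n+1}$. We apply this to the unions $I_n\cup H_n^{\pm1}I_n$.

\paragraph{Single steps.}
The moving average $v_t(x)=(u(x+t)-u(x))/t$ has mean zero, and
\begin{equation}\label{smooth}
\|u'-v_t\|_{L^1}\le\omega(t)\;,\qquad\sup|v_t|\le\Var v_t\le\omega(t)/t\;.
\end{equation}
Put $\nu(T)=\min_a\int_T|u'-a|$. If an open interval $T$ contains no critical point, then $F|T$ has defect at most $\nu(T)$, because $\log|\sin|$ is concave. Suppose that intervals $T_i$ of length at most $t$ cover no point of the circle more than $s$ times. Comparison with $v_t$ gives
\begin{equation}\label{defects}
\sum_i\nu(T_i)\le2s\,\omega(t)\;,\qquad\int_{T_i}|u'|\le2s\,\omega(t)\;.
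\end{equation}
On any interval, the mean of $\log|\sin|$ is within an absolute constant of its maximum. So Jensen's inequality gives, for $y\in T$ and $c\in\CC$,
\begin{equation}\label{jensen}
F'(y)\lesssim\left(\frac{|\sin\pi(y-c)|}{\max_T|\sin\pi(\cdot-c)|}\right)^{\beta_c-1}\frac{|F(T)|}{|T|}\le\frac{|F(T)|}{|T|}\;.
\end{equation}
The constant depends only on the orders and on the oscillation of $u$ on $T$.

\paragraph{Real bounds.}
Apart from the bound on the variation, the next lemma is the theory of Herman \cite{He} and \'Swi\c{a}tek \cite{Sw88}; see \cite{EdF}, and \cite{EdFG} for universal constants. We repeat the argument because we allow lower smoothness and rational $\rho$.

\begin{lem}\label{real}
There is a universal $\theta<1$ such that the following hold at all levels.
\begin{itemize}
\item[(a)] $l_n(y)\asymp l_n(x)$ for $y\in I_n(x)$, and $l_n(y)\lesssim l_n(x)+|x-y|$ for all $x,y$.
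\item[(b)] $l_n\lesssim\theta^{n-k}l_k$ for $k\le n$.
\item[(c)] For $g\in\Gamma_n$, on $[x,G_n^2x]$ we have $\sup g'+\Var g'\lesssim l_n(gx)/l_n(x)$.
\item[(d)] $l_{n+1}(c)\asymp l_n(c)$ for $c\in\CC$.
\end{itemize}
There is a uniform $n_0$ such that the constants are universal at levels $\ge n_0$.
\end{lem}
\begin{proof}
First, any $g\in\Gamma_n$ increases the cross-ratio of four points of $T=[x,G_n^3x]$ by at most a bounded factor. By Fact \ref{comb}(b), the intermediate images of $T$ have bounded multiplicity on the circle. Boundedly many contain a critical point, and each of these contributes a bounded factor by (\ref{jensen}). The others are handled by (\ref{defects}) and the Bounded Variation Lemma.

(a) Put $w(x)=Cr(G_n^{-1}x,x,G_nx,G_n^2x)$, so that $w(gx)\lesssim w(x)$ for $g\in\Gamma_n$. The inequality $w(x)\gtrsim1$ means that $l_n(x)\lesssim l_n(G_n^{\pm1}x)$. Let $l_n$ attain its minimum at $z$. Then $w(z)\ge1/4$, so $w(H_n^{-j}z)\gtrsim1$ for $0\le j\le4$. By induction $l_n(H_n^{-j}z)\lesssim l_n(z)$ for these $j$.

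Given $x$, choose $g\in\Gamma_n$ with $gx\in I_n(H_n^{-2}z)$. The three intervals in $w(gx)$ have length at least $l_n(z)$, and lie in the union of the five intervals $I_n(H_n^{-j}z)$. Hence $w(x)\gtrsim w(gx)\gtrsim1$, and $l_n(G_nx)\asymp l_n(x)$ for all $x$.

If $y\in I_n(x)$, then $I_n(y)\subset[x,G_n^2x]$ and $I_n(x)\subset[G_n^{-1}y,G_ny]$. This gives the first claim. If $x\notin[G_n^{-1}y,G_ny]$, then $|x-y|\gtrsim l_n(y)$. This gives the second.

(b) We have $l_{n+1}<l_n$ and
\[l_n(x)\ge l_{n+2}(x)+l_{n+2}(G_{n+2}x)\ge(1+K^{-1})\,l_{n+2}(x)\;.\]
So $\mu_n$ decays at a uniform rate, and $\omega(\mu_n)\le1$ from some uniform level $n_0$ on. At those levels all constants, including $K$, are universal. The earlier levels affect only the factor in front of $\theta^{n-k}$.

(c) Apply the cross-ratio bound to $y,\,y+s,\,G_ny,\,G_n^2y$ and let $s\to0$. By (a) we get $g'(y)\lesssim l_n(gy)/l_n(y)$. The map $g$ has boundedly many critical points in $[x,G_n^2x]$. Between them we apply the Bounded Variation Lemma.

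(d) Let $r=l_{n+1}(c)/l_n(c)$, and write $H_{n+1}=g\circ F$ with $g\in\Gamma_n$. Use (\ref{jensen}) with $T=\Omega_n(c)$ for $F$, and (c) for $g$. This gives $H_{n+1}'\lesssim r^{\beta_c-1}$ on $I_{n+1}(c)$. But by (a), $H_{n+1}$ maps this interval onto one of comparable length. Thus $r\gtrsim1$.
\end{proof}

Put $W_k(c)=\Omega_k(c)\setminus\Omega_{k+1}(c)$. By the lemma,
\begin{equation}\label{annuli}
|y-c|\asymp l_k(c)\quad\text{and}\quad l_n(y)\lesssim\theta^{n-k}|y-c|\qquad\text{for }y\in W_k(c),\ k<n\;.
\end{equation}
In particular, the integral of $dy/|y-c|$ over $W_k(c)$ is bounded.

\subsection{Reduction to an integral}
For an arc $J$ put
\[\delta(J)=\frac{|J|}{\dist(J,\CC)}\;,\qquad t(J)=\int_J\NN f\;,\qquad
r(J)=\delta(J)^2+\nu(J)+\Big(\int_J|u'|\Big)^2.\]

\begin{lem}\label{step}
We always have $0\le\PP(f|J)'\lesssim1$. If $\delta(J)\lesssim1$, then
\[\big|\PP(f|J)-\id+\tfrac12t(J)\big|+\big|\PP(f|J)'-1\big|\lesssim r(J)\;.\]
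\end{lem}
\begin{proof}
Let $J=(a,b)$. By (\ref{jensen}), $F'(x)\lesssim\min(F[a,x],F[x,b])$, while $F[a,b]$ is at most the larger of these two numbers. So (\ref{model}) gives the first claim.

Let $v$ be the affine function which agrees with $\log F'$ at $a$ and $b$. Then
\[|\log F'-v|\le2\min_s\int_J|\NN f-s|\lesssim\delta(J)^2+\nu(J)\;.\]
Also $t(J)^2\lesssim r(J)$. Hence $\log F[x,y]=v(\frac{x+y}2)+O(r(J))$ for $x,y\in[a,b]$. Substitute this into (\ref{model}).
\end{proof}

From now on $\delta_i=\delta(J_i)$.

\begin{lem}\label{chain}
For a chain of order $\kappa$ we have $\sum\min(1,\delta_i)^{3/2}\lesssim1$. If $U$ has depth $\lambda\le\kappa-2$, then the replaced intervals satisfy $\delta_i\lesssim\theta^{\kappa-\lambda}$ and $\sum\delta_i^2\lesssim\theta^{\kappa-\lambda}$.
\end{lem}
\begin{proof}
We have $|J_i|\lesssim l_\kappa(y)$ for all $y$ in the closure of $J_i$. By Fact \ref{comb}(b), boundedly many $J_i$ meet the arcs $\Omega_\kappa(c)$. For any other $J_i$, let $c$ be the nearest critical point. By (\ref{annuli}), $\delta_i\lesssim1$, and for fixed $s>0$,
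\[\delta_i^{1+s}\lesssim\int_{J_i}\Big(\frac{l_\kappa(y)}{|y-c|}\Big)^s\frac{dy}{|y-c|}\;.\]
The same integral over $W_k(c)$ is $\lesssim\theta^{s(\kappa-k)}$. Take $s=1/2$ and sum over $k<\kappa$ to get the first claim.

An interval $J_i$ which meets $\Omega_{\lambda+2}(c)$ lies in $\Omega_\lambda(c)$, since $\rho_{\lambda+2}+\rho_\kappa<\rho_\lambda$. So it is kept. For replaced intervals only $k\le\lambda+1$ occurs, and we use (\ref{annuli}) and $s=1$.
\end{proof}

Apply the Cancellation Lemma to $\Phi_i=\PP(f|J_i)$. Lemmas \ref{step} and \ref{chain}, together with (\ref{defects}), give $L\lesssim1$. So, whenever the replaced intervals have $\delta_i\lesssim1$,
\begin{equation}\label{two}
E^*\lesssim\Delta+R\qquad\text{and}\qquad\Delta\lesssim E^*+R\;.
\end{equation}
Here $E^*$ is the largest error of an initial segment of the chain, and, after a harmless change of normalization,
\[\Delta=\max_j\Big|\sum_{i<j,\ \rm replaced}t(J_i)\Big|\;,\qquad R=\sum_{\rm replaced}r(J_i)\;.\]

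Now let $U$ have depth $\lambda\le\kappa-2$. Since $|J_i|\lesssim\theta^\kappa$, Lemma \ref{chain} and (\ref{defects}) give
\begin{equation}\label{rest}
R\lesssim\theta^{\kappa-\lambda}+\omega(\theta^\kappa)\;.
\end{equation}
At most $2N$ replaced intervals meet $U$, and on each $\int|\NN f|\lesssim\delta_i+\omega(|J_i|)$. If $\chi$ is the characteristic function of $J_0\cup\dots\cup J_{j-1}$, it follows that
\begin{equation}\label{sum}
\sum_{i<j,\ \rm replaced}t(J_i)=\int_{\T\setminus U}\chi\,\NN f+O\big(\theta^{\kappa-\lambda}+\omega(\theta^\kappa)\big)\;.
\end{equation}

\subsection{Main estimate}
\paragraph{Discrepancy.}
For a bounded measurable function $\xi$ on the circle, let $\bar\xi$ be its Lebesgue mean, and put
\[\|\xi\|_k=\sup\Big\{\frac1{l_k(x)}\Big|\int_B\xi\Big|:\ x\in\mathbb R,\ B\subset I_k(x)\text{ an interval}\Big\}\;.\]
Covering by consecutive intervals of level $n$ shows that $|\bar\xi|\le2\|\xi\|_n$, and that $\|\xi\|_k\lesssim\|\xi\|_n$ for $k\le n$. Integration by parts gives, for an interval $B\subset[x,G_k^2x]$,
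\begin{equation}\label{parts}
\Big|\int_B\xi w\Big|\lesssim\|\xi\|_k\,l_k(x)\,\big(\sup_B|w|+\Var_Bw\big)\;.
\end{equation}
Call $\xi$ {\bf $n$-invariant} if $\xi\circ f=\xi$ almost everywhere outside two arcs of the form $I_n(z)$. The characteristic function of a chain of order $n$ has this property, since its invariance fails only on $f^{-1}(J_0)\cup J_{m-1}$.

\begin{prop}\label{equi}
There is a universal $\tau\in[\theta,1)$ such that every $n$-invariant $\xi$, real or complex, satisfies
\[\|\xi-\bar\xi\|_k\lesssim\tau^{n-k}\|\xi\|_n\qquad\text{for }k\le n\;.\]
\end{prop}
\begin{proof}
We may assume that $\xi$ is real, $\bar\xi=0$ and $\|\xi\|_n\le1$. It is enough to treat $n_0\le k<n$, since the other cases follow from the comparison of norms. All constants below are then universal.

Let $\QQ_k$ be the partition of the circle by the points $f^i(0)$, $0\le i<q_{k+1}$. These partitions are nested. An atom $A$ with left endpoint $a$ ends at $G_ka$ or $G_kG_{k+1}a$. So $I_k(a)\subset A\subset[a,G_k^2a]$. Let $\xi_A$ be the mean of $\xi$ on $A$, and put
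\[e(A)=\frac1{|A|}\sup_{B\subset A}\Big|\int_B(\xi-\xi_A)\Big|\;,\]
the supremum being over intervals. Note that $|\xi_A|\lesssim\|\xi\|_k\lesssim1$.

\medskip\noindent{\em Step 1: any one atom controls the whole circle.} We claim that
\begin{equation}\label{transport}
\|\xi\|_k\lesssim e(A)+\theta^{n-k}\qquad\text{for every }A\in\QQ_k\;.
\end{equation}
By Fact \ref{comb}, a subinterval of $I_k(x)$ is a disjoint union of boundedly many intervals $g(B)$, with $B\subset A$ and $g\in\Gamma_k$. We have $\xi(gy)=\xi(y)$ unless an intermediate image of $y$ falls in one of the two exceptional arcs. By Fact \ref{comb}(b), the points of $A$ for which this happens lie in boundedly many intervals of the form $I_n(z)$. After cutting each $B$ into boundedly many pieces, we are left with two cases.

If $\xi\circ g=\xi$ on $B$, then integration by parts and Lemma \ref{real}(c) give
\[\Big|\int_{g(B)}(\xi-\xi_A)\Big|=\Big|\int_B(\xi-\xi_A)\,g'\Big|\lesssim e(A)\,l_k(x)\;.\]
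Otherwise $g(B)\subset I_n(y)$ for some $y\in I_k(x)$. The same integral is then $\lesssim l_n(y)\lesssim\theta^{n-k}l_k(x)$.

So $\|\xi-\xi_A\|_k\lesssim e(A)+\theta^{n-k}$. Since $\bar\xi=0$, we also have $|\xi_A|\le2\|\xi-\xi_A\|_k$, and (\ref{transport}) follows.

\medskip\noindent{\em Step 2: energy at finer scales.} For $j<n$ let $\xi_j$ be the conditional expectation of $\xi$ with respect to $\QQ_j$. Put $d_j=\xi_{j+1}-\xi_j$ and $V_j=\int\xi_j^2$, so that $\int d_j^2=V_{j+1}-V_j$. For an interval $B\subset A\in\QQ_k$,
\[\int_B(\xi-\xi_A)=\sum_{j=k}^{n-2}\int_Bd_j+\int_B(\xi-\xi_{n-1})\;.\]
The function $d_j$ has integral zero on each atom of $\QQ_j$. So only the two atoms at the ends of $B$ contribute to $\int_Bd_j$, and their lengths are $\lesssim\theta^{j-k}|A|$. For the same reason the last term is $\lesssim\theta^{n-k}|A|$. With $\vartheta=\sqrt\theta$, the Cauchy--Schwarz inequality gives
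\[e(A)\lesssim\sum_{j=k}^{n-2}\vartheta^{j-k}\Big(\frac1{|A|}\int_Ad_j^2\Big)^{1/2}+\theta^{n-k}\;.\]
Insert this in (\ref{transport}), square, and use Cauchy--Schwarz on the sum. Then multiply by $|A|$ and add over all atoms. The result is
\begin{equation}\label{energy}
V_k\lesssim\|\xi\|_k^2\lesssim\EE_k:=\sum_{j=k}^{n-2}\vartheta^{j-k}(V_{j+1}-V_j)+\vartheta^{n-1-k}\;.
\end{equation}

\noindent{\em Step 3: geometric growth.} Let $C$ be such that $V_k\le C\EE_k$ for all $k$ under consideration. For $k\le n-2$ we have $\EE_k=V_{k+1}-V_k+\vartheta\EE_{k+1}$. Hence
\[V_k+\EE_k=V_{k+1}+\vartheta\EE_{k+1}\le\tau^2(V_{k+1}+\EE_{k+1})\;,\qquad\tau^2=1-\frac{1-\vartheta}{1+C}\;.\]
Since $V_{n-1}+\EE_{n-1}\lesssim1$, we get $\EE_k\lesssim\tau^{2(n-k)}$. Now (\ref{energy}) gives the claim.
\end{proof}

\begin{prop}\label{main}
Let $\chi$ be the characteristic function of a chain of order $\kappa$. For any neighborhood $U$ of depth $\lambda\le\kappa$,
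\[\Big|\int_{\T\setminus U}(\chi-\bar\chi)\,\NN f\Big|\lesssim\tau^{\kappa-\lambda}+\omega(\tau^\kappa)\;.\]
\end{prop}
\begin{proof}
We have $\NN f=\sum_c(\beta_c-1)\pi\cot\pi(y-c)+u'$, and $\|\chi-\bar\chi\|_k\lesssim\tau^{\kappa-k}$ by Proposition \ref{equi}.

For the term of $c$, split $[c-\frac12,c+\frac12]\setminus U$ among the sets $W_k(c)$, $-1\le k<\lambda$. Each part consists of boundedly many intervals, on which the cotangent is monotone and $\lesssim1/l_k(c)$ in absolute value. By (\ref{parts}) this part contributes $\lesssim\tau^{\kappa-k}$. The sum over $k$ is $\lesssim\tau^{\kappa-\lambda}$.

For the last term, replace $u'$ by $v_t$ with $t=\tau^\kappa$. By (\ref{smooth}), and (\ref{parts}) at level $-1$, the contribution is $\lesssim\omega(t)+\tau^\kappa\omega(t)/t=2\omega(t)$.
\end{proof}

\paragraph{The conclusion.}
If $U$ is balanced, the constant $\bar\chi$ contributes nothing to the integral. Initial segments of a chain of order $\kappa$ also have order $\kappa$. So (\ref{sum}) and Proposition \ref{main} bound $\Delta$, and the Main Theorem follows from (\ref{two}) and (\ref{rest}).

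\section{Proof of the Geometric Theorem}
In this section $C$ denotes universal constants, while $\lesssim$ may depend on $f$. A chain of low order can have small $\epsilon$ if it stays near an almost parabolic point. We must show that it then has small total length.

\subsection{Almost parabolic regions}
\begin{lem}\label{moment}
There is a universal $C_1\ge2$ such that, for all $x$ and all levels $j\le n$,
\[\int_{I_j(x)}l_n^{-1/4}\lesssim C_1^{n-j}\,l_j(x)^{3/4}\;.\]
\end{lem}
\begin{proof}
Put $H=H_{j+1}$ and $l=l_j(x)$. We first show that for large $j$,
\begin{equation}\label{tail}
\big|\{y\in I_j(x):|H(y)-y|\le sl\}\big|\le Cs^{1/3}l\qquad\text{for all }s>0\;.
\end{equation}
By Lemma \ref{real}(c), $H'$ and its variation on $I_j(x)$ are at most $C$. Suppose that $H'(y)>1/2$, and let $y_i=F^i(y)$ for $i<q_{j+1}$. Apply Lemma \ref{real}(c) to $F^i$ and to $F^{q_{j+1}-i}$. This shows that $(F^i)'(y)$ is within a factor $C$ of $l_j(y_i)/l$.

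Some $y_i$ lies in the closure of an arc $\Omega_j(c)$, so $\dist(y_i,\CC)\le Cl_j(y_i)$. Also $Sf\le\sup|u''|-C^{-1}\dist(\cdot,\CC)^{-2}$, and $\sum_il_j(y_i)^2\le C\mu_j$. For large $j$ the chain rule gives
\[SH(y)\le l^{-2}\big(C\mu_j\sup|u''|-C^{-1}\big)\le-\frac1{2Cl^2}\;.\]
Since $((H')^{-1/2})''=-\frac12(H')^{-1/2}SH$, the function $(H')^{-1/2}$ has second derivative at least $1/(Cl^2)$ on $\{H'>1/2\}$.

Let $\eta\le1/4$. By the bound on the variation, at most $C$ components of $\{H'>1/2\}$ in $I_j(x)$ meet $\{|H'-1|\le\eta\}$. By convexity, the latter set consists of at most $C$ intervals, of total length at most $C\sqrt\eta\,l$. On each complementary interval, $|H-\id|\le sl$ on a set of length at most $2sl/\eta$. Taking $\eta=s^{2/3}$ proves (\ref{tail}) for $s\le1/8$. For larger $s$ it is trivial.

Now $|H-\id|$ is within a factor $C$ of $l_{j+1}$, and $1/4<1/3$. So (\ref{tail}) gives
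\[\int_{I_j(x)}l_{j+1}^{-1/4}\le C\,l_j(x)^{3/4}\;.\]
For the finitely many small $j$ this holds with a constant depending on $f$.

Finally, cover $I_j(x)$ by consecutive intervals $I_{j+1}(z)$ inside $[x,G_j^2x]$. By Lemma \ref{real}(a) and the last inequality, $\sum_zl_{j+1}(z)^{3/4}\le Cl_j(x)^{3/4}$. The lemma follows by downward induction on $j$, starting from $j=n$.
\end{proof}

\subsection{Final estimates}
Let the chain have order $n$, with $J_i\subset I_n(x_i)$ and $x_i=F^i(x_0)$. For replaced intervals, $r(J_i)\lesssim\delta_i^2$ and $\int_{J_i}|\NN f|\lesssim\delta_i$. Lemma \ref{chain} gives $R\lesssim\epsilon^{1/2}$. By (\ref{two}) it remains to bound $\Delta$.

Let $\Sigma_k$ be the sum of $\delta_i$ over the replaced $J_i$ which meet $\Omega_k(c)$, where $c$ is the critical point nearest to $J_i$. We claim that
\begin{equation}\label{mass}
\Sigma_k\lesssim C_1^{n-k}\epsilon^{1/4}\qquad\text{for }k\le n\;.
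\end{equation}
The boundedly many intervals which meet $\Omega_n(c)$ contribute $\lesssim\epsilon$. For any other, let $j\in[k,n)$ be the largest level for which $J_i$ meets $\Omega_j(c)$. Then $I_n(x_i)\subset[G_j^{-2}c,G_j^2c]$, and by (\ref{annuli}),
\[\delta_i\le\epsilon^{1/4}\delta_i^{3/4}\lesssim\epsilon^{1/4}\,l_j(c)^{-3/4}\int_{I_n(x_i)}l_n^{-1/4}\;.\]
The intervals $I_n(x_i)$ have bounded multiplicity. By Lemma \ref{moment}, those with given $c$ and $j$ contribute $\lesssim\epsilon^{1/4}C_1^{n-j}$. Summing proves (\ref{mass}).

Put
\[h=\Big\lceil\frac{\log(1/\epsilon)}{8\log C_1}\Big\rceil\;,\qquad k=n-h\;,\]
and let $k_1$ be a large constant depending on $f$. If $k\le k_1$, then $\Delta\lesssim\Sigma_{-1}\lesssim C_1^h\epsilon^{1/4}\lesssim\epsilon^{1/8}$.

Let $k>k_1$. For each $c$, add to $U$ the component of $\{f'<2\sup_{\Omega_k(c)}f'\}$ which contains $c$. This component has length $\lesssim l_k(c)$. So it lies in $\Omega_{k-k_2}(c)$, with $k_2$ depending only on $f$. Components of sublevel sets are nested or disjoint, so the enlarged neighborhood $U'$ is symmetric. It has depth $k$.

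A replaced interval which meets $U'$ either meets $U'\setminus U$ or contains a boundary point of $U$. Hence each partial sum in $\Delta$ differs from the corresponding $\int_{\T\setminus U'}\chi\,\NN f$ by $\lesssim\Sigma_{k-k_2}+\epsilon\lesssim\epsilon^{1/8}$. By Proposition \ref{main}, that integral is $\lesssim\tau^h$. The theorem follows with
\[\gamma=\min\Big(\frac18\;,\ \frac{\log(1/\tau)}{8\log C_1}\Big)\;.\]

\section{Proof of the Optimality Theorem}
\subsection{The rate and the balance condition}
(a) Constants here may depend on $f$. For some $c$ we have $\Omega_{\lambda-1}(c)\not\subset U$. By symmetry, the arc of $U$ around $c$ has length $\lesssim l_\lambda(c)$. So there is $k<\lambda$, with $\lambda-k$ bounded, such that $y=H_k^{-1}(c)$ lies outside the closure of $U$.

Take the chain consisting of the interior $J$ of $I_\kappa(y)$ alone. The map $H_k$ sends $I_\kappa(y)$ onto $I_\kappa(c)$ with bounded derivative. By Lemma \ref{real}(d), $|J|\gtrsim\tau_0^{\kappa-\lambda}l_\lambda(c)$. Near $c$ the nonlinearity has one sign on each side and is comparable to $1/|x-c|$ in size. So $|t(J)|\gtrsim\tau_0^{\kappa-\lambda}$. Letting $x$ tend to the two endpoints in (\ref{model}) shows that $E\ge|t(J)|/2$.

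\medskip
(b) By Fact \ref{comb}(a), two chains of order $\kappa$ cover the circle up to a finite set. One of them has $\bar\chi\ge1/2$. By (\ref{sum}) and Proposition \ref{main}, it has $\Delta\ge\frac12|\int_{\T\setminus U}\NN f|-o(1)$ as $\kappa\to\infty$. Since $R\to0$, the second inequality of (\ref{two}) bounds $E^*$ away from $0$.

\subsection{Slow cancellation with many critical points}
The example for (c) is an $N$-fold cover of a map with one critical point. We arrange that, at every level, most of the length stays on nearly the same sheet.

\paragraph{The example.}
Let $N=2a+1$. Choose $t$ so that
\[F(x)=x+t-\frac1{2\pi}\sin2\pi x\]
has rotation number $\rho=[a,N,N,N,\dots]$. Necessarily $t>1/2\pi$. Here $F'=2\sin^2\pi x$ and $\omega=0$, so all constants of Section 5 for $F$ are absolute. The symbols $\theta$, $\tau$, $H_j$, $l_j$ and $\lesssim$ will refer to $F$.

Let $\hat f$ be the map of $\mathbb R/N\mathbb Z$ induced by $\hat F=F+2$. After rescaling, it belongs to our class, with $N$ cubic critical points, constant $u$, and rotation number $\hat\rho=(\rho+2)/N$.

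\paragraph{A character.}
Write ${\bf e}(s)=\exp(2\pi\sqrt{-1}\,s)$, and define
\[\zeta(F^i-b)={\bf e}\big((i-ab)/N\big)\;.\]
This character is trivial on $\hat F$ and on translation by $N$. We have $H_0=F$, $H_1=F^a-1$ and $H_{j+2}=H_{j+1}^NH_j$. So for $j\ge0$, $\zeta(H_j)$ equals ${\bf e}(1/N)$ if $j$ is even, and $1$ if $j$ is odd.

Let $\Lambda_j$ be the interval between $0$ and $H_j(0)$. The dynamical partition $D_j$ of the line consists of long intervals $g\Lambda_j$ and short intervals $g\Lambda_{j+1}$. Here $g=F^i-b$, with $0\le i<q_{j+1}$ and $0\le i<q_j$ respectively. Define $Z_j=\zeta(g)$ on each of them, and put $Y_j=Z_{j+1}/Z_j$.

The partition $D_{j+1}$ splits $\Lambda_j$ into $\Lambda_{j+2}$ and the intervals
\[\Lambda_{j,s}=H_{j+1}^sH_j\Lambda_{j+1}\;,\qquad0\le s<N\;.\]
On the part $g\Lambda_{j,s}$ of a long interval we have $Y_j=\zeta(H_{j+1}^sH_j)$. Elsewhere $Y_j=1$. So $Y_j$ has period $1$, and $Y_j\circ F=Y_j$ outside the translates of $F^{-1}(\Lambda_j\cup\Lambda_{j+1})$. Moreover,
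\begin{equation}\label{phase}
|Y_j-1|\le\frac{2\pi}N\min(s+1,N-s)\qquad\text{on }g\Lambda_{j,s}\;.
\end{equation}

We use Yoccoz's lemma on almost parabolic maps; see \cite{dFdM} or \cite{EdF}.
\begin{fact}\label{yoccoz}
Let $A_1,\dots,A_{M+1}$ be consecutive intervals, and $A=A_1\cup\dots\cup A_M$. Let $H$ be a $C^3$ diffeomorphism on $A$ with $SH<0$ and $H(A_s)=A_{s+1}$. If $|A_1|,|A_M|\ge\sigma|A|$, then $|A_s|\le C(\sigma)|A|/\min(s,M+1-s)^2$.
\end{fact}

The map $H_{j+1}$ has negative Schwarzian and no critical points inside $\Lambda_j$. By Lemma \ref{real}(a) and (d), $|\Lambda_{j,N-1}|\asymp|\Lambda_j|$. The map $H_{j+1}H_j^{-1}\in\Gamma_j$ sends $\Lambda_{j,0}$ onto $H_{j+1}\Lambda_{j+1}$ with bounded derivative, so $|\Lambda_{j,0}|\asymp|\Lambda_j|$ as well. Neighboring $\Lambda_{j,s}$ are comparable. Fact \ref{yoccoz}, applied to $1\le s\le N-2$, gives
\[|\Lambda_{j,s}|\lesssim|\Lambda_j|\,/\min(s+1,N-s)^2\;.\]
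Lemma \ref{real}(c) carries this bound to every long interval. With (\ref{phase}) we get
\begin{equation}\label{small}
\int_{I_j(x)}|Y_j-1|\lesssim\frac{\log N}N\;l_j(x)\qquad\text{for all }x\;.
\end{equation}

\paragraph{The product of the phases decays slowly.}
Fix $n$. Put $X_j=Y_j\cdots Y_{n-1}$, $X_n=1$ and $\alpha_j=\bar X_j$. The function $\xi_j=X_j-X_{j+1}=(Y_j-1)X_{j+1}$ is $j$-invariant. It vanishes outside the long intervals of $D_{j+1}$. Each of these has the form $I_{j+1}(z)$, and $Y_j$ is constant on it. So (\ref{small}) gives
\[\|\xi_j\|_j+|\bar\xi_j|\le\eta\,\|X_{j+1}\|_{j+1}\;,\qquad\eta=C\,\frac{\log N}N\;,\]
with an absolute $C$.

For large $N$ we prove by downward induction that $\|X_j\|_j\le2|\alpha_j|$. This holds for $j=n$. If it holds for all indices above $j$, then $|\alpha_i|\ge(1-2\eta)|\alpha_{i+1}|$ for $j\le i<n$. By Proposition \ref{equi},
\[\|X_j-\alpha_j\|_j\le\sum_{i=j}^{n-1}\|\xi_i-\bar\xi_i\|_j
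\lesssim\eta\,|\alpha_j|\sum_{i\ge j}\frac{\tau^{i-j}}{(1-2\eta)^{i+1-j}}\lesssim\eta\,|\alpha_j|\;.\]
This closes the induction. In particular,
\begin{equation}\label{slow}
|\alpha_0|\ge(1-2\eta)^n\;,\qquad\|X_0-\alpha_0\|_0\lesssim\eta\,|\alpha_0|\;.
\end{equation}

\paragraph{The nonlinearity detects it.}
Let $w=\NN F=2\pi\cot\pi y$ on $0.3<|y|<0.4$, and $w=0$ on the rest of the line. Since $t>1/2\pi$, the points of $[0.3,0.7]$ pass $1$ after a bounded number of iterates of $F$. So they lie in intervals $F^i\Lambda_0$ with $i=a-O(1)$, or in $\Lambda_1+1$.

It follows that $Z_0=-1+O(1/N)$ on $[0.3,0.4]$ and $Z_0=1+O(1/N)$ on $[-0.4,-0.3]$, with bounded variation on both. As $w$ is odd, $|\int Z_0w|\gtrsim1$ for large $N$. Since $Z_n=Z_0X_0$, formulas (\ref{parts}) and (\ref{slow}) give
\[\Big|\int Z_nw\Big|\gtrsim(1-2\eta)^n\;.\]

The intervals of $D_n$ tile $\mathbb R/N\mathbb Z$ by $2N$ chains of $\hat f$, which start at $\Lambda_n+b$ and $\Lambda_{n+1}+b$ for $0\le b<N$. On each chain $Z_n$ is a constant of modulus $1$, because $\zeta(\hat F)=1$. So one of them has $|\int\chi w|\gtrsim(1-2\eta)^n/N$.

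Consider the two symmetric neighborhoods of the critical set of $\hat f$,
\[U=\{y:\dist(y,\mathbb Z)<0.3\}\;,\qquad U'=U\cup(-0.4,0.4)\;.\]
The integrals of $\chi\,\NN\hat f$ over their complements differ by $\int\chi w$. All intervals of the chain have length $\lesssim\theta^n$. So for either neighborhood, $\epsilon$, $R$ and the contribution of the intervals crossing its boundary are at most $K_N\theta^n$.

Take $N$ so large that $1-2\eta>\theta$, and let $n$ be large. By the second inequality of (\ref{two}) for $\hat f$, some initial segment of the chain satisfies, for $U$ or for $U'$,
\[E\ge K_N^{-1}(1-2\eta)^n\;,\qquad\epsilon\le K_N\theta^n\;.\]
An exponent $\gamma$ valid for $\hat f$ must therefore satisfy $\theta^\gamma\ge1-2\eta$. This is the second inequality of (c).

For the first, let $j$ be odd. Then $\zeta(H_j)=1$, so $H_j=\hat F^{q_j}-Nb$ with an integer $b$ coprime to $q_j$. Also $|q_j\hat\rho-b|=\rho_j/N<1/(2q_j)$. By Legendre's criterion, $b/q_j$ is a convergent of $\hat\rho$. So our chain has order at least $n/2-2$ for $\hat f$, while $U$ and $U'$ have fixed depth. A base valid for $\hat f$ in the Main Theorem is therefore at least $(1-2\eta)^2$. This completes the proof.

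\subsection{Final remarks}
\paragraph{A rate in the Denjoy--Koksma inequality.}
Let $\rho$ be irrational, and let $\mu$ be the invariant probability measure of $f$. For an absolutely continuous $\varphi$, write $S_j=\sum_{i<j}\varphi\circ f^i$, and define $\omega_\varphi$ as we defined $\omega$, with $\varphi$ in place of $u$. Then
\[\Big\|S_{q_n}-q_n\int\varphi\,d\mu\Big\|_{C^0}\le K\,\omega_\varphi(\tau^n)\]
with a uniform $K$. For $C^3$ maps, the convergence of the left side to $0$ is proved in \cite{dFGN}. The rate is exponential as soon as $\varphi'$ is H\"older continuous.

To see this, let $j\le q_{n+1}$. An increment of $S_j$ inside $I_n(x)$ equals $\int(\chi-\bar\chi)\varphi'$ for a chain of order $n$. It is $\lesssim\omega_\varphi(\tau^n)$ by the last step in the proof of Proposition \ref{main}. The same then holds for $j<2q_{n+1}$. Since
\[S_{q_n}(f^jx)-S_{q_n}(x)=S_j(f^{q_n}x)-S_j(x)\;,\]
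and the arcs $I_n(f^jx)$ cover the circle, $S_{q_n}$ has oscillation $\lesssim\omega_\varphi(\tau^n)$. Its $\mu$-mean is $q_n\int\varphi\,d\mu$.

\paragraph{The best exponents?}
We have not found the best values of $\tau$ and $\gamma$ for a given list of orders. In particular, we do not know whether $\gamma=1/2$ is admissible for a single critical point. By part (c) of the Optimality Theorem, a proof of this would have to use the fact that there are few critical points.

\end{document}
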